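\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\Box$\par\medskip}

\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\fwd}{\mathrm{fwd}}
\newcommand{\back}{\mathrm{back}}
\newcommand{\RangeMin}{\mbox{\normalfont\scshape RangeMin}}
\newcommand{\Sort}{\mbox{\normalfont\scshape Sort}}
\newcommand{\Compact}{\mbox{\normalfont\scshape Compact}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Simpler Approximate String Matching for Short Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Approximate string matching asks where in a text of length $n$ a
  pattern of length $m$ occurs with at most $k$ edits. Bille showed
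  that a word RAM with word size $w \geq \log n$ solves the problem in
  time
  $$
  O\left(nk \cdot \min\left(\frac{\log^2 m}{\log n},
  \frac{\log^2 m\log w}{w}\right) + n\right).
  $$
  We give a short proof of this theorem, including its space bounds.
  A round of the Landau-Vishkin algorithm amounts to three batches of
  range minimum queries, and we answer a batch by radix sorting and
  doubling. Beyond elementwise arithmetic and shifts, the only
  operation we need on a word is to delete some of its fields and
  close the gaps.
\end{abstract}

\section{Introduction}
The \emph{edit distance} of two strings is the least number of
single-character insertions, deletions, and substitutions that turn
one into the other. An instance of \emph{approximate string matching}
consists of a pattern $P$ of length $m$, a text $Q$ of length $n$, and
a threshold $k$, where $k < m \leq n$. A \emph{match} is a substring
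of $Q$ within edit distance $k$ of $P$, and the task is to list the
positions at which a match ends.

The dynamic program of Sellers~\cite{Sellers} takes $O(nm)$ time. It
can be accelerated by tabulation~\cite{MP} or by word-level
parallelism, which gives Myers' bound of $O(nm/w+n)$ for $w$-bit
words~\cite{Myers}. Landau and Vishkin~\cite{LV} obtained $O(nk)$ time
by visiting only $k+1$ cells on each diagonal of Sellers' matrix; we
call their method the LV-algorithm. Bille~\cite{Bille} showed that
tabulation and word-level parallelism speed up the LV-algorithm as
well, provided that the pattern is short. A separate line of work
addresses small thresholds~\cite{CH,CKW} and has recently reached
$O(n + nk^3\log^2 k/m)$ time~\cite{Kociumaka}. These bounds do not
beat $O(nk)$ for $k \geq \sqrt{m}$, so they do not imply Bille's
result.

We use the model of~\cite{Bille}. The machine is a unit-cost RAM with
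words of $w \geq \log n$ bits, and with arithmetic (including
multiplication), bitwise operations, and shifts. A character fits in a
word. Space is measured in words and excludes the read-only input. As
in~\cite{Bille}, we take the suffix tree of a string to be
constructible in time linear in its length (see~\cite{FFM}), and we
apply this to strings of length $O(m)$.

\subsection{Results}
We give a new proof of both parts of the main theorem of~\cite{Bille}.
\begin{theorem}[Bille~\cite{Bille}]\label{thm:main}
  For a pattern of length $m$, a text of length $n$, and a threshold
  $k$, there are deterministic algorithms for approximate string
  matching that use
  \begin{itemize}
  \item[(i)] $O(nk\cdot\frac{\log^2 m}{\log n} + n)$ time and
    $O(n^\epsilon + m)$ space, where $\epsilon>0$ is an arbitrary
    constant, and
  \item[(ii)] $O(nk\cdot\frac{\log^2 m\log w}{w} + n)$ time and $O(m)$
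    space.
  \end{itemize}
\end{theorem}
The proof invokes no result of~\cite{Bille}, and it implements every
packed operation from the machine instructions. Apart from suffix tree
construction, the only algorithms used as black boxes are two
classical ones for the boundary cases $k=0$ and $m \leq w$.

\subsection{Techniques}
We keep Bille's overall plan. The text is cut into windows of length
$O(m)$, so that the LV-algorithm handles only $O(\log m)$-bit
integers, and these are packed into words. The difficulty is to answer
the $O(m)$ longest common prefix queries of a round without unpacking
them. The proof in~\cite{Bille}, the only earlier one that we know of,
develops two mechanisms for this. One is a word-parallel decoder for
the nearest common ancestor labels of Alstrup et al.~\cite{AGKR}. The
other evaluates a stored function on many arguments, by sorting the
arguments, merging them with the function's table, copying values
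along runs of equal arguments, and sorting back. Together they need
six special word instructions, two of which rest on bitonic sorting.

We replace both mechanisms by one, a batch of range minimum queries. A
longest common prefix is a range minimum in the LCP array~\cite{MM},
and a table lookup is a range minimum over a single cell. To answer a
batch, we sort the query endpoints \emph{into} the array, so that each
endpoint gets a cell of its own. We then compute the minima of all
intervals of length $h$, for $h=1,2,4,\ldots$. Every query is the
union of two such intervals, one at each of its endpoints. A left
endpoint finds its value in its own cell, and a right endpoint finds
it $h$ cells earlier. A single shift therefore serves all queries that
use the length $h$, and no value has to be distributed to several
queries. We sort by binary radix sort, which needs just one special
instruction, compaction. Tree labels, zipping, merging, sorting
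networks, and copying along runs all disappear.

The individual ingredients are known. Sorting the queries and sorting
the answers back is used in~\cite{Bille}. Covering a range by two
intervals is the sparse table method~\cite{BF}, and Alzamel et
al.~\cite{ACIP} answer a batch while keeping one row of that table at
a time. Query endpoints are also sorted in other algorithms for
batched range minima~\cite{AS,GK}. Splitting a packed list on one bit
by table lookup is familiar from wavelet tree
construction~\cite{BGKS,MNV}. The word-parallel compaction is that of
Andersson et al.~\cite{AHNR}, and is one of the subroutines
of~\cite{Bille}. What we add is the observation that, once each
endpoint has its own cell, these ingredients suffice for the whole
theorem.

\subsection{Outline}
Section~\ref{sec:prelim} recalls the LV-algorithm and settles the
boundary cases, and Section~\ref{sec:packed} sets up packed sequences.
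Section~\ref{sec:reduction} reduces the problem to range minima.
Section~\ref{sec:rangemin} reduces these to compaction and obtains
Theorem~\ref{thm:main}(i) by tabulation. Section~\ref{sec:word}
compacts without tables and obtains Theorem~\ref{thm:main}(ii).

\section{Preliminaries}\label{sec:prelim}
This section collects standard material in the form that we need.

\subsection{Strings and Suffix Trees}
Strings and sequences are indexed from $0$. We write $S[i,j)$ for
$S[i]\cdots S[j-1]$, a dot for concatenation, and $c^r$ for $r$ copies
of $c$.

Let $S$ end in a character that occurs nowhere else in it. Number the
leaves of its suffix tree $0,1,\ldots$ from left to right. Let $R[x]$,
the \emph{rank} of $x$, be the number of the leaf for the suffix
starting at $x$. Let $H[p]$ be the length of the longest common prefix
of the suffixes at leaves $p$ and $p+1$. One traversal of the tree
yields $R$ and $H$. For $x \neq y$, the longest common prefix of the
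suffixes starting at $x$ and $y$ has length
\begin{equation}\label{eq:lcp}
  \min H[p,p'), \qquad\text{where } p=\min(R[x],R[y])
  \text{ and } p'=\max(R[x],R[y]).
\end{equation}
Indeed, the leaves $p,\ldots,p'$ all lie below the nearest common
ancestor of $p$ and $p'$, and some two consecutive ones lie below
different children of that node.

\subsection{Algorithms for Approximate String Matching}
Extend $Q$ infinitely in both directions by a new character $\#$. For
$0\leq i\leq m$ and every integer $j$, let $C_{i,j}$ be the least edit
distance between $P[0,i)$ and a string $Q[j',j)$ with $j'\leq j$.
Dropping a leading $\#$ from a string cannot increase its distance to
$P$. Hence, the positions to report are the $j \in \{1,\ldots,n\}$
with $C_{m,j}\leq k$. We have $C_{0,j}=0$ and, for $i \geq 1$,
Sellers' recurrence
\begin{equation}\label{eq:sellers}
  C_{i,j}=\min\bigl(C_{i,j-1}+1,\;
  C_{i-1,j-1}+[P[i-1]\neq Q[j-1]],\; C_{i-1,j}+1\bigr),
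\end{equation}
where the bracket is $1$ if the characters differ and $0$ otherwise.
Values never decrease along a diagonal, that is,
$C_{i-1,j-1}\leq C_{i,j}$~\cite{Ukkonen}.

For $e\geq 0$ let $L_{d,e}=\max\{i : C_{i,i+d}\leq e\}$, and put
$L_{d,-1}=-1$. Then $C_{m,j}\leq k$ exactly when $L_{j-m,k}=m$. Write
$\lcp(i,j)$ for the length of the longest common prefix of $P[i,m)$
and $Q[j,\infty)$. The LV-algorithm~\cite{LV} rests on the following
identity, which holds for all integers $d$ and all $e \geq 0$:
\begin{equation}\label{eq:lv}
  L_{d,e}=z+\lcp(z,z+d),\qquad
  z=\min\bigl(m,\max(L_{d-1,e-1},\,L_{d,e-1}+1,\,L_{d+1,e-1}+1)\bigr).
\end{equation}
To verify it, consider \eqref{eq:sellers} with $j=i+d$. By
monotonicity along diagonals, one of the three entries of $C$ on the
right is below $e$ if and only if $i\leq z$. So $C_{i,i+d}\leq e$
holds for all $i\leq z$, and for $i>z$ it holds if and only if it
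holds for $i-1$ and $P[i-1]=Q[i-1+d]$.

We process the text in $\ceil{n/m}$ \emph{windows} $T=Q[a,a+4m)$, for
$a=1-2m,\,1-m,\,1,\ldots$. The window at $a$ is \emph{responsible} for
the positions $j\leq n$ with $a+2m\leq j<a+3m$. For each window we
build, in $O(m)$ time, the suffix tree of
$$
S=T\cdot P\cdot \$,
$$
where $\$$ is another new character.

Two cases of Theorem~\ref{thm:main} are solved in $O(n)$ time and
$O(m)$ space by classical algorithms. If $k=0$, we use exact
matching~\cite{KMP}. If $m\leq w$, we use Myers'
algorithm~\cite{Myers}, which for such patterns searches a text of
length $\ell$ over the alphabet $\{0,\ldots,\sigma-1\}$ in
$O(\sigma+m+\ell)$ time and space. We run it on each window, after
renaming the characters of $S$ by numbering the edges out of the root
of the suffix tree. This costs $O(m)$ per window. It is correct
because a match has length at most $m+k<2m$, and so lies inside the
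window responsible for its end. \emph{From now on we assume $k\geq 1$
and $m>w$.}

\section{Manipulating Packed Sequences}\label{sec:packed}
All our sequences have length at most $12m$ and entries in
$[0,2^{f-1})$, where $f=\ceil{\log m}+5$. Thus every nonnegative
integer below $16m$ is a legal entry. As an entry, $\infty$ means the
largest legal value. Each entry occupies a \emph{field} of $f$ bits,
whose top bit is zero.

Fix an integer $s$ with $1\leq s\leq w$ and $sf=O(w)$; we choose it
later. A \emph{block} with entries $v_0,\ldots,v_{s-1}$ is the integer
$\sum_i v_i2^{if}$. It occupies $O(1)$ words, so the machine
instructions apply to it in constant time. A \emph{packed sequence} is
stored as an array of blocks, with any unused fields of the last block
set to zero. Since $s\leq w<m$, it has $O(m/s)$ blocks. We prepare
once, in $O(m)$ time, the block $U$ with all entries $1$ and the
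packed sequence $I=(0,1,\ldots,12m-1)$.

The following \emph{basic operations} take constant time per block,
and hence $O(m/s)$ time on packed sequences. The methods are
standard~\cite{Hagerup}.
\begin{itemize}
\item \emph{Slicing and concatenation}, and hence shifting a sequence
  by any number of positions. Each output block is assembled from
  $O(1)$ input blocks by shifts and masks.
\item \emph{Constants and elementwise arithmetic.} The block $cU$ has
  all entries $c$. Sums and differences of blocks are elementwise
  whenever the results are legal entries. The block
  $(X\gg b)\mathbin{\&}U$ holds bit $b$ of every entry of $X$.
\item \emph{Elementwise comparison and selection}, and hence $\min$
  and $\max$. The block
  $B=((X+2^{f-1}U-Y)\gg(f-1))\mathbin{\&}U$ has entry $1$ where
  $X[i]\geq Y[i]$ and $0$ elsewhere. For any $0/1$ block $B$, the
  product $(2^f-1)B$ is a mask for the fields in which $B$ is $1$.
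\end{itemize}
The LV-algorithm needs only one further operation. Let $A$ be a packed
sequence of length $u\leq 6m$, and let $X$ and $Y$ be packed sequences
of length $r\leq 3m$ with $X[q]<Y[q]\leq u$ for all $q$.
\begin{description}
\item[$\RangeMin(A,X,Y)$:] Return the packed sequence of length $r$
  whose entry $q$ is $\min A[X[q],Y[q])$.
\end{description}
In particular, entry $q$ of $\RangeMin(A,X,X+1)$ is $A[X[q]]$.

\section{From Landau-Vishkin to Range Minima}\label{sec:reduction}
Consider the window $T=Q[a,a+4m)$. For $e=0,\ldots,k$ we compute the
packed sequence
$$
L_e=(L_{a+x,e})_{e\leq x<3m-e}.
$$
The range of diagonals shrinks by one at each end in every round, so
no boundary conditions arise.

\subsection{Preprocessing}
We compute the arrays $R$ and $H$ of $S=T\cdot P\cdot\$$ and pack them
one entry at a time. Their lengths and entries are at most $5m+1$, and
the time is $O(m)$.

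\subsection{A Round of the Packed Algorithm}
Round $e$ works on sequences of length $r=3m-2e$ and has three steps.

\paragraph{Step 1: Find the Starting Rows}
If $e=0$, let $Z:=0^r$. Otherwise $L_{e-1}$ has length $r+2$, and we
let
$$
Z:=\min\bigl(m,\max(L_{e-1}[0,r),\;L_{e-1}[1,r+1)+1,\;
L_{e-1}[2,r+2)+1)\bigr).
$$
The entry of $Z$ for diagonal $a+x$ is the value $z$ in \eqref{eq:lv}.

\paragraph{Step 2: Look Up the Ranks}
The suffix of $S$ at $4m+z$ is $P[z,m)\cdot\$$. The suffix at
$x+z<4m$ begins with the $m-z$ characters $Q[a+x+z,a+x+m)$, and its
next character is not $\$$. So these two suffixes are distinct, and
their longest common prefix has length $\lcp(z,z+a+x)$. We obtain
their ranks by
\begin{align*}
  Z_P&:=Z+4m, & R_P&:=\RangeMin(R,Z_P,Z_P+1),\\
  Z_T&:=Z+I[e,3m-e), & R_T&:=\RangeMin(R,Z_T,Z_T+1).
\end{align*}

\paragraph{Step 3: Advance Along the Diagonals}
By \eqref{eq:lcp} and \eqref{eq:lv},
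$$
L_e=Z+\RangeMin\bigl(H,\min(R_P,R_T),\max(R_P,R_T)\bigr).
$$

This gives the following reduction.
\begin{lemma}\label{lem:reduction}
  If $\RangeMin$ takes time $g$ and space $O(m)$, then approximate
  string matching takes time $O(\frac{nk}{m}(g+\frac{m}{s})+n)$ and
  space $O(m)$.
\end{lemma}
\begin{proof}
  A round consists of $O(1)$ basic operations and three calls to
  $\RangeMin$, and there are $k+1\leq 2k$ rounds. As $k<m$, the
  sequence $L_k$ includes the diagonals $a+x$ with $m\leq x<2m$. It
  thus contains $L_{j-m,k}$ for every position $j$ that the window is
  responsible for, and we read off the matches in $O(m)$ time. A
  window therefore costs $O(k(g+m/s)+m)$. There are
  $\ceil{n/m}\leq 2n/m$ windows, and all rounds and windows reuse the
  same space.
\end{proof}

\section{Implementing Range Minima}\label{sec:rangemin}
We build $\RangeMin$ from basic operations and one special
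instruction. Its arguments are a block $V$ and a $0/1$ block $B$.
\begin{description}
\item[$\Compact(V,B)$:] Return the block consisting of the entries
  $V[i]$ with $B[i]=1$, in their original order and followed by zeros.
  Also return the number of these entries.
\end{description}
Let $\tau\geq 1$ bound the time for this instruction.

\subsection{Sorting}
For packed sequences $K$ and $V$ of equal length, let $\Sort(K,V)$ be
the sequence of the entries $V[i]$ in nondecreasing order of their
\emph{keys} $K[i]$, with ties broken by increasing $i$.

\begin{lemma}\label{lem:sort}
  $\Sort$ takes time $O(\frac{m}{s}\,\tau\log m)$ and space $O(m)$.
\end{lemma}
\begin{proof}
  We extend $\Compact$ to packed sequences by compacting the blocks in
  turn and appending each result to the output. An append changes at
  most two output blocks, so the total time is $O(\tau m/s)$. Now use
  radix sort. For $b=0,\ldots,f-2$, let $B$ hold bit $b$ of every
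  entry of the current $K$, and set
  \begin{align*}
    K&:=\Compact(K,1-B)\cdot\Compact(K,B),\\
    V&:=\Compact(V,1-B)\cdot\Compact(V,B).
  \end{align*}
  After pass $b$, the pairs $(K[i],V[i])$ are stably sorted by the
  lowest $b+1$ bits of their keys. There are $O(\log m)$ passes.
\end{proof}

\subsection{Answering a Batch of Queries}
We compute $\RangeMin(A,X,Y)$, where $A$ has length $u$ and there are
$r$ queries, in four steps. Let $t=2r+u\leq 12m$.
Figure~\ref{fig:example} shows an example.

\begin{figure}[t]
\centering
\begin{tabular}{|c|cccccccc|}
\hline
position & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\\hline
item & $X[0]$ & $A[0]$ & $A[1]$ & $X[1]$ & $A[2]$ & $Y[0]$ & $A[3]$ & $Y[1]$\\
key & 0 & 0 & 1 & 2 & 2 & 3 & 3 & 4\\\hline
$W$ & $\infty$ & 5 & 6 & $\infty$ & 4 & $\infty$ & 1 & $\infty$\\
$D$ & 5 & 0 & 0 & 4 & 0 & 5 & 0 & 4\\\hline
\end{tabular}
\caption{The sorted items for $A=(5,6,4,1)$ and the queries $[0,3)$
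  and $[2,4)$. The first query has $\alpha_0=0$ and $\beta_0=5$, so it
  uses $h=4$. Its answer is the smaller of $F[0]=\min W[0,4)=5$ and
  $G[5]=\min W[1,5)=4$.}
\label{fig:example}
\end{figure}

\paragraph{Step 1: Sort the Endpoints into the Array}
Let $K:=X\cdot Y\cdot I[0,u)$. These are the keys of $t$ \emph{items}:
first the left endpoints, then the right endpoints, and last the cells
of $A$. Let $\pi(i)$ be the position of item $i$ after a stable sort
by these keys. For a sequence $V$ of length $t$, define
$$
\fwd(V)=\Sort(K,V),\qquad \back(V)=\Sort(\fwd(I[0,t)),V).
$$
Then $\fwd(V)[\pi(i)]=V[i]$. In particular, $\fwd(I[0,t))$ has entry
$i$ at position $\pi(i)$, and therefore $\back(V)[i]=V[\pi(i)]$.
Compute
$$
W:=\fwd(\infty^{2r}\cdot A).
$$
The endpoints of query $q$ land at positions $\alpha_q=\pi(q)$ and
$\beta_q=\pi(r+q)$, and $\alpha_q<\beta_q$. By stability, an endpoint
with key $x$ lands before cell $j$ if and only if $x\leq j$. The cells
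between $\alpha_q$ and $\beta_q$ are thus exactly those with
$X[q]\leq j<Y[q]$. Since endpoints carry $\infty$, the answer to query
$q$ is $\min W[\alpha_q,\beta_q)$.

\paragraph{Step 2: Give Each Endpoint the Length of Its Query}
The sequence $\Pi:=\back(I[0,t))$ has entries $\Pi[i]=\pi(i)$. Compute
$$
\Delta:=\Pi[r,2r)-\Pi[0,r),\qquad D:=\fwd(\Delta\cdot\Delta\cdot 0^u).
$$
Then $D[\alpha_q]=D[\beta_q]=\beta_q-\alpha_q$ for every $q$.

\paragraph{Step 3: Double}
Start with $F:=G:=M:=W$. For each power of two $h=1,2,4,\ldots$ below
$t$, execute the following two lines in order. Each line acts on all
positions $p$ simultaneously, and entries outside a sequence are read
as $\infty$.
\begin{align*}
  &\text{if } D[p]\geq h,\text{ then } F[p]:=M[p]
   \text{ and } G[p]:=M[p-h];\\
  &M[p]:=\min(M[p],M[p+h]).
\end{align*}
The offset $h$ is the same for all $p$, so an iteration consists of
$O(1)$ basic operations.

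\paragraph{Step 4: Sort the Answers Back}
Return $\min\bigl(\back(F)[0,r),\;\back(G)[r,2r)\bigr)$.

\begin{lemma}\label{lem:rangemin}
  $\RangeMin$ takes time $O(\frac{m}{s}\,\tau\log m)$ and space
  $O(m)$.
\end{lemma}
\begin{proof}
  By induction, $M[p]=\min W[p,p+h)$ for $0\leq p<t$ when iteration
  $h$ of Step~3 begins. The entries $F[\alpha_q]$ and $G[\beta_q]$ are
  last written in the iteration with $h\leq\beta_q-\alpha_q<2h$, and
  so they end up as
  $$
  F[\alpha_q]=\min W[\alpha_q,\alpha_q+h),\qquad
  G[\beta_q]=\min W[\beta_q-h,\beta_q).
  $$
  The union of these two intervals is $[\alpha_q,\beta_q)$. Entry $q$
  of the output is $\min(F[\alpha_q],G[\beta_q])$, which by Step~1 is
  the answer to query $q$. The algorithm makes six calls to $\Sort$,
  performs $O(\log m)$ basic operations, and stores $O(1)$ sequences.
  The bounds follow from Lemma~\ref{lem:sort}.
\end{proof}

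By Lemmas~\ref{lem:reduction} and~\ref{lem:rangemin}, approximate
string matching takes $O(m)$ space and time
\begin{equation}\label{eq:total}
  O\left(nk\cdot\frac{\tau\log m}{s}+n\right),
\end{equation}
not counting any table prepared for $\Compact$. It remains to choose
$s$ and to implement this instruction.

\subsection{Tabulation}
For small $s$ we can store all possible results of $\Compact$.
\begin{theorem}\label{thm:table}
  For every constant $\epsilon>0$, approximate string matching takes
  $O(nk\cdot\frac{\log^2 m}{\log n}+n)$ time and $O(n^\epsilon+m)$
  space.
\end{theorem}
\begin{proof}
  We may assume $\epsilon\leq 1$. Choose
  $s=\max(1,\lfloor\frac{\epsilon\log n}{4f}\rfloor)$, so that
  $s\leq w$, $sf=O(w)$, and $s=\Omega(\log n/\log m)$. If $s=1$, then
  $\Compact$ is a single test. Otherwise its two arguments have
  $2sf\leq\frac{\epsilon}{2}\log n$ bits in total, and we store its
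  results in a table with at most $n^{\epsilon/2}$ entries. Each entry
  occupies $O(1)$ words and is computed field by field in
  $O(s)=O(\log n)$ time, so the table costs $O(n^\epsilon)$ time and
  space. In both cases $\tau=O(1)$, and \eqref{eq:total} gives the
  bound.
\end{proof}

\section{Using Word-Level Parallelism}\label{sec:word}
To fill whole words, we must implement $\Compact$ without a table.

\subsection{Compacting}
We use the method of Andersson et al.~\cite[Lemma~6.4]{AHNR}; see
also~\cite[Section~3.4.3]{Leighton}. Call index $i$ \emph{selected} if
$B[i]=1$, and let $\delta_i$ be the number of unselected indices among
$0,\ldots,i$. A selected entry $V[i]$ has to move to field
$i-\delta_i$. One multiplication gives the block
$$
E:=(U-B)\,U \bmod 2^{sf}
$$
with entries $\delta_0,\ldots,\delta_{s-1}$. No carries cross fields,
since each of the sums formed is at most $s<2^{f-1}$. The number of
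selected entries is $s-\delta_{s-1}$.

Clear the unselected fields of $V$ and $E$. Then, for
$b=0,\ldots,\ceil{\log s}-1$, let $N$ be the mask for the fields in
which the current entry of $E$ has bit $b$ set, and move these fields
down by $2^b$ positions in both blocks:
$$
V:=(V\mathbin{\&}\overline{N})\mid((V\mathbin{\&}N)\gg 2^bf),\qquad
E:=(E\mathbin{\&}\overline{N})\mid((E\mathbin{\&}N)\gg 2^bf).
$$
Here $\overline{N}$ is the complement of $N$ and $\mid$ is bitwise or.
The final $V$ is the result.

\begin{lemma}\label{lem:compact}
  $\Compact$ takes $O(1+\log s)$ time and constant space with standard
  instructions.
\end{lemma}
\begin{proof}
  For selected $i$, let $p_b(i)=i-(\delta_i\bmod 2^b)$. If $i<j$ are
  both selected, then
  $$
  (\delta_j\bmod 2^b)-(\delta_i\bmod 2^b)\;\leq\;\delta_j-\delta_i
  \;<\;j-i.
  $$
  The first inequality holds because $\delta_i\leq\delta_j$ and
  $x-(x\bmod 2^b)$ is nondecreasing in $x$. The second holds because
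  $\delta_j-\delta_i$ counts only indices strictly between $i$ and
  $j$. Hence $p_b(i)<p_b(j)$ for every $b$.

  We claim that after $b$ iterations, for each selected $i$, the
  original $V[i]$ and $\delta_i$ occupy field $p_b(i)$ of their
  blocks, and all other fields are zero. This is true for $b=0$. The
  next iteration sends field $p_b(i)$ to field $p_{b+1}(i)$, and these
  destinations are distinct, so the claim follows by induction. As
  $\delta_i\leq i<s$ for selected $i$, the final position is
  $i-\delta_i$. Each iteration takes constant time.
\end{proof}

\subsection{The Algorithm}
\begin{theorem}\label{thm:word}
  Approximate string matching takes
  $O(nk\cdot\frac{\log^2 m\log w}{w}+n)$ time and $O(m)$ space.
\end{theorem}
\begin{proof}
  Choose $s=\ceil{w/f}$, so that $s\leq w$, $sf=O(w)$, and
  $s=\Omega(w/\log m)$. Lemma~\ref{lem:compact} gives $\tau=O(\log w)$
  without any table. Substitute these into \eqref{eq:total}.
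\end{proof}

Theorems~\ref{thm:table} and~\ref{thm:word} are the two parts of
Theorem~\ref{thm:main}.

\end{document}
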